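\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\Lp}{\mathcal{L}_+}
\newcommand{\Lm}{\mathcal{L}_-}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Instability and delay time of dark solitons in dipolar supersolids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations have shown that a $\pi$ phase jump imprinted on a dipolar supersolid survives for a while as a dark solitary wave and then sets off second sound. We prove that dark solitons are generically unstable in every sufficiently long supersolid ring. In the three-dimensional extended Gross-Pitaevskii equation, whenever a crystal is favored over the uniform gas, the lowest-energy black soliton fails to be a local energy minimum at fixed atom number and momentum. Barring an accidental zero mode, it has a real growth rate $\lambda>0$, whatever the superfluid fraction. For frozen transverse motion we obtain a necessary and sufficient condition, which is Leggett's formula with a finite-part integral across the node. We also prove that the delay after imprinting a jump $\Delta\varphi$ diverges as $\lambda^{-1}\ln(1/|\Delta\varphi-\pi|)$. In the Josephson-array approximation, $\lambda$ is fixed by the second sound spectrum.
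\end{abstract}

\maketitle

\paragraph*{Introduction.}
A supersolid combines phase coherence with a spontaneously formed crystal, so only part of its mass is superfluid~\cite{leggett}. Dipolar gases realize this state~\cite{exp}. Their superfluid fraction has been measured~\cite{biagioni}, and so has the counterflow of crystal and superfluid~\cite{guo}, which becomes second sound in long tubes and rings~\cite{sound}.

Dark solitons offer a nonlinear probe of this coexistence. Bougas, Bland, Sadeghpour and Mistakidis~\cite{bougas} simulated a $\pi$ phase imprint on a trapped supersolid of four droplets. A solitary wave, which they describe as metastable, remained between the central droplets for about $180$~ms, after which the crystal began to drift. They proposed this delay as an experimental signature. A related drift was found behind a moving barrier in a ring~\cite{tengstrand}. More recently, Mukherjee and Saito~\cite{saito} found numerically that stripe order protects a straight soliton against snaking in a trapped planar gas. These works treat particular parameters. They leave open whether crystalline order in general stabilizes or destroys a soliton, and what sets the delay.

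Two neighboring problems are well understood. On a uniform background, momentum conservation protects a dark soliton when its inertial mass $dP/dv$ is negative~\cite{barashenkov,black}. In an external potential or a fixed lattice, momentum is not conserved, and a pinned black soliton can have a real instability~\cite{pk,discrete}. A supersolid belongs to neither class, since its lattice can pin the node while the total momentum is still conserved.

Here, we settle the question for the lowest-energy black soliton on a long ring, using the three-dimensional (3D) extended Gross-Pitaevskii equation (eGPE). The crystal can absorb the momentum of the soliton at an energy cost that vanishes with increasing length, and this removes the protection. We then find the exact threshold in one dimension and derive the delay law from the nonlinear equation. Complete proofs are given in the Supplementary Material (SM).

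\paragraph*{Setup.}
Atoms of mass $m$, polarized along $z$, obey the eGPE~\cite{egpe}
\begin{equation}
i\hbar\partial_t\Psi=(H_0+W)\Psi,\qquad W=U*n+\gamma n^{3/2}.
\label{egpe}
\end{equation}
Here $n=|\Psi|^2$, $\gamma>0$ is the Lee-Huang-Yang coefficient, and $H_0=-\hbar^2\nabla^2/2m+m(\omega_y^2y^2+\omega_z^2z^2)/2$. The contact and dipolar interactions have the Fourier transform
\begin{equation}
\tilde U(\boldsymbol k)=g\left[1-\epsilon_{\rm dd}+3\epsilon_{\rm dd}k_z^2/k^2\right].
\end{equation}
A ring is modeled as a straight tube whose density has period $L$ in $x$. Stationary states at chemical potential $\mu$ are critical points of
\begin{equation}
F=\int d^3r\left[\Psi^*(H_0-\mu)\Psi+\tfrac12 n\,U*n+\tfrac25\gamma n^{5/2}\right].
\end{equation}

We specify the phase of the gas by one condition:

\smallskip
\noindent(S) \emph{Some state that is periodic in $x$ has a lower $F$ per unit length, $\mathcal F_{\rm c}$, than the infimum $\mathcal F_{\rm u}\le0$ over all $x$-independent states.}
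\smallskip

\noindent This describes the modulated part of the tube phase diagram~\cite{tube}, at any density contrast.

By a \emph{black soliton} we mean a minimizer $\psi$ of $F$ among real functions with $\psi(x+L,y,z)=-\psi(x,y,z)$. Antiperiodic minimization is a known way of constructing such waves~\cite{anti}. The position and shape of the node are left free. The Galilean factor $e^{i\pi x/L}$ makes the state single valued, so we are viewing the ring from the rest frame of the soliton.

For $\Psi=e^{-i\mu t/\hbar}(\psi+f+ih)$ with real $f$ and $h$, the linearized equations are
\begin{equation}
\hbar\dot f=\Lm h,\qquad \hbar\dot h=-\Lp f,
\label{bdg}
\end{equation}
where $\Lm=H_0+W-\mu$ and
\begin{equation}
\Lp f=\Lm f+2\psi\,U*(\psi f)+3\gamma|\psi|^3f .
\label{Lp}
\end{equation}
Minimality gives $\Lp\ge0$, and the symmetries give $\Lm\psi=0$ and $\Lp\partial_x\psi=0$. We call the soliton \emph{pinned} if $\partial_x\psi$ is the only zero mode of $\Lp$. This is the usual nondegeneracy condition. It fails, for instance, at a bifurcation where the node slips relative to the crystal with no restoring force.

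\paragraph*{Instability of the black soliton.}
Our main result concerns the full 3D equation.

\smallskip
\noindent\textbf{Theorem 1.} \emph{Assume} (S). \emph{For all sufficiently large $L$, black solitons exist and each has the following properties.}

(i) \emph{It is not a local minimum of the energy at fixed atom number $N$ and momentum $P$.}

(ii) \emph{If it is pinned, Eq.~\eqref{bdg} has a solution $e^{\lambda t}(f_*,h_*)$ with $\lambda>0$. The largest growth rate is}
\begin{equation}
\hbar^2\lambda^2=\max_{h\perp\partial_x\psi}\frac{-\ip{h}{\Lm h}}{\ip{h}{\Lp^{-1}h}} .
\label{rate}
\end{equation}

The mechanism is as follows. Because $\psi$ changes sign, the energy can be lowered by adding an imaginary part $\chi$ that fills the node. This perturbation carries momentum $-2\hbar\ip{\chi}{\partial_x\psi}$, which is cancelled by subtracting a multiple of $\partial_x\psi$. In a uniform superfluid $\partial_x\psi$ is concentrated at the node, and the subtraction can undo the energy gain. In a supersolid it extends over the whole crystal, with $\|\partial_x\psi\|^2\ge cL$. The subtraction then costs a vanishing amount of energy as $L\to\infty$.

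The proof also bounds the rate. There are constants $\delta,C>0$ independent of $L$, and a normalized $\chi$ supported in a segment of length at most $C$, such that for every $\eta>0$
\begin{equation}
\hbar^2\lambda^2\ge\eta\left[\delta-C\sqrt{w}-(\eta+C)\,w\right].
\label{lower}
\end{equation}
Here $w$ is the weight of $\chi$ on the eigenfunctions of $\Lp$ with eigenvalue at most $\eta$. The translational mode contributes at most $C/L$ to $w$. The rate therefore stays bounded away from zero as $L\to\infty$, unless modes of vanishing stiffness keep a finite weight in that segment.

With an axial trap there is no momentum constraint. Any real stationary state that changes sign and has $\Lp>0$ is then unstable, as in the classical criterion of Grillakis and Jones~\cite{gj}. The stable trapped solitons of Ref.~\cite{saito} have a translational mode of negative energy, which is impossible when $\Lp\ge0$, so there is no conflict. Theorem~1 does show that suppressing snaking is not enough to stabilize a soliton in a long supersolid.

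\paragraph*{A Leggett criterion across the node.}
To locate the threshold, we freeze the transverse profile so that $\psi=\psi(x)$. The resulting one-dimensional (1D) interaction may be any even kernel with a bounded Fourier transform. A black soliton then has exactly one zero per period, which we place at $x=0$. Leggett's integral $\oint dx/n$ diverges there, but it has the finite part
\begin{equation}
I=\lim_{s\to0}\left[\int_s^{L-s}\frac{dx}{\psi^2}-\frac{2}{\psi'(0)^2s}\right].
\label{I}
\end{equation}

\noindent\textbf{Theorem 2.} \emph{In the 1D model, a pinned black soliton on a ring of any length has an exponentially growing mode if and only if}
\begin{equation}
NI>L^2 .
\label{crit}
\end{equation}
\emph{This mode is unique, its rate is real, and it carries a nonzero current through the node.}
\smallskip

For a nodeless state, $L^2/(N\oint dx/n)$ is Leggett's superfluid fraction $f_s\le1$~\cite{leggett}. The finite part need not obey this bound, and Eq.~\eqref{crit} says that the soliton is unstable exactly when its own Leggett fraction lies strictly between zero and one. The combination $m(N-L^2/I)$ plays the role of $dP/dv$ in Refs.~\cite{barashenkov,black}. It requires only the stationary density, with no assumption on the background.

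For a contact superfluid on a long ring, $\psi\simeq\sqrt{n_0}\tanh(x/\xi)$ gives $NI\simeq(L-2\xi)^2$, which recovers the known stability. If the soliton disturbs a periodic background only locally, then $NI/L^2=1/f_s+O(1/L)$. Any $f_s<1$ thus leads to instability once the normal mass of the crystal exceeds a fixed amount.

\paragraph*{Delay time after phase imprinting.}
We now change the jump across the node to $\Delta\varphi=\pi+\alpha$ by preparing $\Psi(0)=\psi\,e^{i\alpha\sigma(x)}$. On the ring, $\sigma$ is smooth and periodic, with $\sigma'=\beta(x)-1/L$ and $\beta\ge0$ a narrow bump of unit area at the node. In a trap, $\sigma$ is a smooth step. Distances are measured in the norm $\|H_0\,\cdot\,\|$.

\smallskip
\noindent\textbf{Theorem 3.} \emph{Let $\psi$ be an unstable pinned black soliton, or a real sign-changing stationary state in a harmonic trap with $\Lp>0$. Suppose that $b_0=\ip{f_*}{\sigma\psi}\ne0$ for a fastest growing mode. Let $T$ be the first time at which the solution of Eq.~\eqref{egpe} reaches a small fixed distance from the set of symmetry copies of $\psi$. Then, as $\alpha\to0$,}
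\begin{equation}
T=\frac1\lambda\ln\frac{1}{|\Delta\varphi-\pi|}+O(1).
\label{delay}
\end{equation}
\emph{At time $T$ the amplitude of that mode has the sign of $\alpha b_0$. In the 1D model, $b_0\neq0$ for every sufficiently narrow $\beta$.}
\smallskip

The delay is therefore not a property of the soliton alone. Indeed, in a symmetric trap the eGPE conserves parity, so an exactly odd state keeps its node forever. The intrinsic quantity is the slope $1/\lambda$ of $T$ against $\ln(1/|\Delta\varphi-\pi|)$. The same proof applies to any small seed that overlaps the growing mode. This agrees qualitatively with Ref.~\cite{bougas}, where the wave persists for $\Delta\varphi\gtrsim0.8\pi$ and noise selects the direction of departure at $\Delta\varphi=\pi$.

\paragraph*{Growth rate from the second sound.}
For weakly linked droplets, $\lambda$ can be evaluated in the Josephson-array approximation~\cite{array,biagioni}. This section, unlike the theorems, relies on that approximation. The soliton reverses the sign of one link. Let $\omega_\nu$ be the frequencies of the phase (second sound) modes without the soliton, and let $p_\nu$ be their weights on that link, with $\sum_\nu p_\nu=1$. Then (see SM)
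\begin{equation}
\sum_\nu p_\nu\,\frac{\omega_\nu^2-\lambda^2}{\omega_\nu^2+\lambda^2}=0 .
\label{secular}
\end{equation}
This allows for unequal droplets and long-range charging energies. On a uniform ring, a root exists as soon as there are three droplets. For a long array with spacing $d$, local charging energy and second sound speed $c_2$,
\begin{equation}
\lambda=\frac{2c_2}{\sqrt3\,d}.
\label{closed}
\end{equation}
This last case has the same algebra as the inter-site soliton of a fixed lattice~\cite{discrete}. Here, however, the droplets recoil. On a uniform ring the growing mode gives the crystal a momentum $-2md\,\mathcal I_0$, where $\mathcal I_0$ is the atom current through the node. Crystal and superfluid thus move in opposite directions from the outset.

\paragraph*{Summary \& Outlook.}
We have shown that the lowest-energy black soliton is never a local energy minimum at fixed $N$ and $P$ in a sufficiently long supersolid ring, and that it is exponentially unstable whenever it is pinned. This holds for all interaction strengths and transverse traps satisfying (S). In one dimension the threshold is $NI=L^2$. The delay grows logarithmically as the imprint approaches $\pi$, with a slope that measures the second sound speed when the links are weak.

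Several questions remain. We have not checked the condition $\Lp>0$ for the four-droplet cloud of Ref.~\cite{bougas}. Barrier removal also leaves finite crystal vibrations there, which Theorem~3 does not cover. The damping of those vibrations and the final drift velocity are likewise beyond the present analysis.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thesection}{\arabic{section}}

\begin{center}
{\Large\bfseries Supplementary Material}
\end{center}

We write $\rho^2=y^2+z^2$, $\psi_x=\partial_x\psi$ and $q[h]=\ip{h}{\Lm h}$. Unlabeled norms and products are those of $L^2$ over one period. The energy space $Q$ has norm $\|h\|_Q^2=\ip{h}{H_0h}$ and dual $Q^*$. The domain of $H_0$ is $X=\{u\in H^2:\rho^2u\in L^2\}$. In the 1D model we add a positive constant to $H_0$ and $\mu$, so that these norms are nondegenerate. The positive constants $c$ and $C$ may change from line to line. In Secs.~1 and 3 they are independent of $L$ and of the chosen minimizer.

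We use two standard facts about solutions of $-\nabla^2u+vu=0$ in 3D with $v\in L^2_{\rm loc}$~\cite{simon}. First, $|u(\boldsymbol r)|$ is bounded by a constant times the $L^2$ norm of $u$ on the unit ball around $\boldsymbol r$. The constant depends only on the $L^2$ norm of the negative part of $v$ on that ball. Second, by Harnack's inequality, a nonnegative solution is either strictly positive or identically zero.

\section{Existence and uniform bounds}

Let $e=|\nabla\psi|^2+\rho^2n+n^{5/2}$. Since $\tilde U$ is bounded, the interaction energy is at most $C\int n^2$ in modulus, and $F\ge c\int e-CL$. The space $Q$ embeds compactly in $L^p$ for $2\le p<6$. A minimizer therefore exists, and it solves $\Lm\psi=0$.

Extend $\psi$ antiperiodically to the infinite tube. Let $A$ be the largest value of $\int_Se$ over slabs $S$ of unit length in $x$. Splitting at $\rho=R$ gives $\int_Sn\le CR^{6/5}A^{2/5}+A/R^2$. Optimizing $R$ and interpolating with $\|n\|_{L^{5/2}(S)}\le A^{2/5}$, we get
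\begin{equation}
\|n\|_{L^1(S)}\le CA^{5/8},\qquad
\|n\|^2_{L^2(S)}\le CA^{7/8},\qquad
\|n\|^2_{L^{5/3}(S)}\le CA^{19/20}.
\end{equation}
Multiply $\Lm\psi=0$ by $\zeta^2\psi$, where the cutoff $\zeta(x)$ equals one on $S$ and is supported in three slabs. Integration gives
\begin{equation}
c\int_Se\le CA^{5/8}+\Big|\int\zeta^2n\,U*n\Big| .
\end{equation}
Nearby slabs contribute at most $CA^{7/8}$ to the last term, because $U$ is bounded on $L^2$. On a slab at distance $l\geq2$, the kernel $|U|\le C/r^3$ has $L^{5/4}$ norm at most $Cl^{-7/5}$. By Young's inequality, the distant slabs contribute at most $CA^{19/20}\sum_ll^{-7/5}$. All powers of $A$ on the right are below one, so $A\le C$.

The same splitting bounds $U*n$ in $L^2(S)$, since the kernel has $L^2$ norm at most $Cl^{-2}$ on a slab at distance $l$. The Sobolev inequality bounds $|\psi|^3$ in $L^2(S)$. With the first fact above, and $n_1(x)=\int dy\,dz\,n\le\int_S(n+2|\psi\psi_x|)$, we obtain
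\begin{equation}
\int_Se\le C,\qquad \|W\|_{L^2(S)}\le C,\qquad \sup|\psi|\le C,\qquad \sup n_1\le C .
\label{bounds}
\end{equation}
The equation then bounds $\psi$ in $H^2$ on bounded sets, so the minimizers are locally equicontinuous.

For fixed $L$ we have $W\psi\in L^2$, hence $\psi\in X$ and $W\in H^2$. Multiplication by $H^2$ functions preserves $Q$ and $X$. It follows that $\mathcal L_\pm-H_0$ are bounded on $L^2$ and on $Q$, that $H_0\psi\in X$, and that $\Lm\psi_x\in Q$. Finally, $\tilde U\ge-u_0$ with $u_0=g\max(\epsilon_{\rm dd}-1,0)$, so Eq.~\eqref{Lp} gives
\begin{equation}
\Lm\le\Lp+C_1,\qquad C_1=\max_{s\ge0}\,(2u_0s^2-3\gamma s^3)=\frac{32u_0^3}{243\gamma^2}.
\label{compare}
\end{equation}

\section{Variational formula for the growth rate}

The quotient \eqref{rate} is of the classical Vakhitov-Kolokolov type~\cite{vk,gj}. We include the short argument for a pinned soliton. For $h\perp\psi_x$, the quantity $\ip{h}{\Lp^{-1}h}$ is equivalent to $\|h\|_{Q^*}^2$. From $\|h\|^2\le\|h\|_Q\|h\|_{Q^*}$ we get
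\begin{equation}
q[h]\ge\tfrac12\|h\|_Q^2-C\ip{h}{\Lp^{-1}h}.
\label{garding}
\end{equation}
The quotient is thus bounded above. A maximizing sequence with unit denominator is bounded in $Q$, so by compactness the maximum is attained at some $h_*$.

Suppose that the maximum $\hbar^2\lambda^2$ is positive. The Euler-Lagrange equation is $\Lm h_*=-\hbar^2\lambda^2\Lp^{-1}h_*+{\rm const}\times\psi_x$. Setting $f_*=\Lm h_*/\hbar\lambda$ gives $\Lp f_*=-\hbar\lambda h_*$, which is a growing solution of Eq.~\eqref{bdg}.

Conversely, any mode $e^{zt}(f,h)$ with $z\ne0$ has $h=-\Lp f/\hbar z\perp\psi_x$ and $q[h]=-\hbar^2z^2\ip{h}{\Lp^{-1}h}$. Hence $z^2$ is real and at most $\lambda^2$. By the min-max principle, the number of growing modes equals the largest dimension of a subspace of $\psi_x^\perp$ on which $q<0$.

In a trap with $\Lp>0$ the same argument holds without the constraint. The lowest eigenfunction of $\Lm$ is nodeless, so a sign-changing zero mode implies a negative eigenvalue, and $\lambda>0$.

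\section{Proof of Theorem 1}

\emph{Step 1: trial states.} Take the periodic state in (S), which may be chosen real. Cut it off smoothly at $x=0$ and $x=L$, and extend it antiperiodically. Slabs at distance $l$ interact with energy $O(l^{-3})$, and $O(l)$ such pairs per period straddle a cut. The error is therefore bounded, and
\begin{equation}
F[\psi]\le L\mathcal F_{\rm c}+C .
\label{upper}
\end{equation}
Since $\mathcal F_{\rm c}<0$, truncation and smoothing also give a fixed real $\Phi\in C_c^\infty(\mathbb R^3)$ with $F[\Phi]<0$ in the infinite tube.

\emph{Step 2: the modulation is extensive.} Compare $F[\psi]$ with the $x$ integral of the functional for $x$-independent states, evaluated on each cross section of $\psi$. That integral is at least $L\mathcal F_{\rm u}$. The axial kinetic energy is nonnegative, and $\tilde U(\boldsymbol k)-\tilde U(0,k_y,k_z)\ge-3g\epsilon_{\rm dd}k_x^2/k^2$. Hence
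\begin{equation}
F[\psi]\ge L\mathcal F_{\rm u}-\tfrac32g\epsilon_{\rm dd}\ip{n}{(k_x^2/k^2)\,n}.
\end{equation}
Split the transverse momenta at a radius $\kappa$. Outside use $k_x^2/k^2\le k_x^2/\kappa^2$. Inside use $k_x^2/k^2\le1$, and bound the transverse Fourier transform of $n$ by $n_1(x)$. With Eq.~\eqref{bounds},
\begin{equation}
\ip{n}{(k_x^2/k^2)\,n}\le\frac{\|\partial_xn\|^2}{\kappa^2}+\frac{\kappa^2}{4\pi}\int_0^Ln_1^2\,dx
\le C\left(\frac{\|\psi_x\|^2}{\kappa^2}+\kappa^2L\right).
\end{equation}
Choose $\kappa$ so small that the last term lowers the bound on $F$ by at most $L(\mathcal F_{\rm u}-\mathcal F_{\rm c})/2$. Comparison with Eq.~\eqref{upper} gives, for large $L$,
\begin{equation}
\|\psi_x\|^2\ge cL .
\label{extensive}
\end{equation}

\emph{Step 3: there are no long empty segments.} We claim that there are $\ell,c>0$ such that, for large $L$, every segment of length $\ell$ contains at least $c$ atoms. Otherwise there is a sequence of minimizers with segments whose lengths diverge and whose atom numbers vanish. Center these segments at the origin. By Eq.~\eqref{bounds}, $\psi\to0$ in $L^p$ for $2\le p<\infty$ and $U*n\to0$ in $L^2$, on the support of $\Phi$. Extend $\Phi$ antiperiodically. Then $F[\psi+\Phi]-F[\psi]\to F[\Phi]<0$, which contradicts minimality.

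Since $\int_S\rho^2n\le C$, every segment of length $\ell$ contains a point with $\rho\le C$ and $|\psi|\ge c$. Divide one period into segments of length between $\ell$ and $2\ell$ and choose such a point in each. Append the translate of the first point by $L$, where $\psi$ has the opposite sign. Two consecutive points must then have opposite signs. Thus $\psi\ge c$ and $\psi\le-c$ at two points a bounded distance apart.

\emph{Step 4: a localized negative direction.} We claim that there are $\delta,C>0$ such that, for large $L$, each minimizer admits a real $\chi$ supported in a segment of length $C$ and extended antiperiodically, with
\begin{equation}
\|\chi\|=1,\qquad q[\chi]\le-\delta,\qquad\|\Lm\chi\|\le C .
\label{chi}
\end{equation}
If this failed, there would be a sequence of minimizers with $L\to\infty$ along which Eq.~\eqref{chi} eventually fails for every fixed $\delta$ and $C$. Translate each so that the two points of Step 3 stay in a bounded set. Along a subsequence, $\psi\to\psi_\infty$ locally uniformly and $W\to W_\infty$ weakly in $L^2_{\rm loc}$. The limit obeys Eq.~\eqref{bounds}, takes both signs, and solves $(H_0+W_\infty-\mu)\psi_\infty=0$. Let $q_\infty$ be the quadratic form of this operator.

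We now use the cutoff argument of Ref.~\cite{bcn}. Put $p=\max(\psi_\infty,0)$ and $\zeta_R=\zeta(x/R)$, with $\zeta=1$ near the origin. Testing the equation with $\zeta_R^2p$ gives
\begin{equation}
q_\infty[\zeta_Rp]=\frac{\hbar^2}{2m}\int(\zeta_R')^2p^2=O(1/R).
\end{equation}
Suppose $q_\infty\ge0$ on $C_c^\infty$, and hence on functions of finite $Q$ norm with bounded support in $x$. The Cauchy-Schwarz inequality for $q_\infty$ gives $q_\infty(p,\chi)=\lim_{R\to\infty}q_\infty(\zeta_Rp,\chi)=0$ for all $\chi\in C_c^\infty$. So $p$ is a nonnegative solution that is positive at one point and zero at another, contrary to Harnack's inequality.

Therefore $q_\infty[\chi]<0$ for some normalized $\chi\in C_c^\infty$. Along the subsequence, $q[\chi]\to q_\infty[\chi]$, and $\|\Lm\chi\|$ is bounded by Eq.~\eqref{bounds}. This contradiction proves Eq.~\eqref{chi}.

\emph{Step 5: removing the momentum.} Let $r$ be the projection of $\chi$ onto a span of eigenfunctions of $\Lp$ that includes $\psi_x$ and has eigenvalues at most $\eta$. Put $w=\|r\|^2$ and $h=\chi-r\perp\psi_x$. Equations \eqref{compare} and \eqref{chi} give
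\begin{equation}
q[h]=q[\chi]-2\ip{\Lm\chi}{r}+q[r]\le-\delta+C\sqrt w+(\eta+C_1)w .
\label{final}
\end{equation}
First project onto $\psi_x$ alone, with $\eta=0$. By Eqs.~\eqref{bounds} and \eqref{extensive}, $w=\ip{\chi}{\psi_x}^2/\|\psi_x\|^2\le C/L$. Hence $q[h]\le-\delta/2$ for large $L$.

The states $(1-s^2\|h\|^2/N)^{1/2}\psi+ish$ have the same $N$ and $P$ as $\psi$. Their energy differs from that of $\psi$ by $s^2q[h]+o(s^2)$, which is negative for small $s$. This proves (i). Part (ii) follows from Sec.~2.

Finally, project onto all eigenfunctions with eigenvalue at most $\eta$. Then $\ip{h}{\Lp^{-1}h}\le1/\eta$, and Eqs.~\eqref{rate} and \eqref{final} give Eq.~\eqref{lower}. \hfill$\square$

\section{Proof of Theorem 2}

In one dimension $W$ is continuous and $\psi\not\equiv0$ solves a linear second-order equation, so its zeros are simple. Antiperiodicity forces at least one zero. If there were two in a period, reversing the sign of $\psi$ between them would give a minimizer with a kink, which is impossible. Near the single zero $\psi''=O(x)$, so $\psi=\psi'(0)x+O(x^3)$.

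Let $\mathcal J$ be the space of periodic $C^1$ functions with $j'(x)=O(x)$ near the node. On it define
\begin{equation}
[j,k]=\lim_{s\to0}\left[\int_s^{L-s}\frac{jk}{\psi^2}\,dx-\frac{2j(0)k(0)}{\psi'(0)^2s}\right].
\end{equation}
The limit exists because $jk=j(0)k(0)+O(x^2)$. Both $1$ and $\psi^2$ belong to $\mathcal J$, with
\begin{equation}
[1,1]=I,\qquad[1,\psi^2]=L,\qquad[\psi^2,\psi^2]=N .
\end{equation}

For an antiperiodic $C^2$ function $h$, the current $j=\psi h'-h\psi'$ lies in $\mathcal J$, and $j(0)=-h(0)\psi'(0)$. Away from the node,
\begin{equation}
h'^2+\frac{\psi''}{\psi}h^2=\frac{j^2}{\psi^2}+\left(\frac{h^2\psi'}{\psi}\right)',\qquad\frac{j}{\psi^2}=\left(\frac h\psi\right)'.
\end{equation}
Integrate both identities from $s$ to $L-s$. The boundary terms are $-2h(0)^2/s+o(1)$ and $-2h(0)/[\psi'(0)s]+o(1)$. Together with an integration by parts for $\oint j\,dx$, this gives
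\begin{equation}
q[h]=\frac{\hbar^2}{2m}[j,j],\qquad[j,1]=0,\qquad[j,\psi^2]=\oint j\,dx=-2\ip{h}{\psi'} .
\label{dictionary}
\end{equation}

Conversely, let $j\in\mathcal J$ satisfy $[j,1]=0$, and let $\theta$ be a primitive of $j/\psi^2$ on $(0,L)$, extended periodically. On the two sides of the node, $\theta=-j(0)/[\psi'(0)^2x]+c_\pm+O(x)$. The condition $[j,1]=0$ says that $c_+=c_-$. Then $h=\psi\theta$ is antiperiodic and $C^1$, and Eq.~\eqref{dictionary} still holds. By Sec.~2, the number of growing modes is therefore the number of negative directions of $[\cdot,\cdot]$ on the functions orthogonal to $1$ and $\psi^2$.

The form is positive definite on the subspace $j(0)=0$, which has codimension one. So there is at most one negative direction. On all of $\mathcal J$ there is exactly one. To see this, take $j=\phi(x/s)$, where $0\le\phi\le1$ is smooth, compactly supported and equal to one near zero. As $s\to0$,
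\begin{equation}
[j,j]=-\frac{1}{\psi'(0)^2s}\int_{-\infty}^{\infty}\frac{1-\phi(u)^2}{u^2}\,du+O(1)<0 .
\end{equation}

If $NI>L^2$, the form is positive definite on the span of $1$ and $\psi^2$. Subtracting from a negative vector its projection onto this span keeps it negative and makes it orthogonal to both functions. There is then exactly one growing mode. Its current has $[j_*,j_*]<0$, so $j_*(0)\ne0$.

If $NI\le L^2$, put $k=1-L\psi^2/N$. Then $k(0)=1$ and $[k,k]=I-L^2/N\le0$. For any $j$ orthogonal to $1$ and $\psi^2$, the function $j-j(0)k$ vanishes at the node. Hence
\begin{equation}
0\le[j-j(0)k,\,j-j(0)k]=[j,j]+j(0)^2[k,k]\le[j,j],
\end{equation}
and no mode grows exponentially. \hfill$\square$

\section{Proof of Theorem 3}

We follow the bootstrap method of Guo and Strauss~\cite{gs}. Here $L$ is fixed. In a trap, the terms involving $\psi_x$ are omitted and $X$ includes the axial weight.

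\emph{Linear bound.} Let $u=f+ih$ solve Eq.~\eqref{bdg} with $\|u(0)\|_Q=1$. Write $h=h_\perp+a\psi_x$ with $h_\perp\perp\psi_x$, and set $Y=\ip{h_\perp}{\Lp^{-1}h_\perp}$. Both $a$ and $\ip{f}{\Lp f}+q[h]$ are conserved. Since $\Lm\psi_x\in Q$, we have $|q[h]-q[h_\perp]|\le C\sqrt Y+C$. Equation \eqref{rate} gives $q[h_\perp]\ge-\hbar^2\lambda^2Y$. Therefore
\begin{equation}
\ip{f}{\Lp f}\le(\hbar\lambda\sqrt Y+C)^2,\qquad
\hbar\dot Y=-2\ip{h_\perp}{f}\le2\sqrt Y\,(\hbar\lambda\sqrt Y+C).
\end{equation}
It follows that $\sqrt Y\le Ce^{\lambda t}$. The conservation law and Eq.~\eqref{garding} then bound $\|h\|_Q$, and the $Q$ norm of the part of $f$ orthogonal to $\psi_x$, by $Ce^{\lambda t}$. The remaining component obeys $\hbar\,\partial_t\ip{\psi_x}{f}=\ip{\Lm\psi_x}{h}$ and satisfies the same bound.

The linear propagator $G(t)$ thus has norm at most $Ce^{\lambda t}$ on $Q$. It commutes with its generator, whose domain in $Q$ is the domain of $H_0^{3/2}$. The bound therefore holds on that space too, and by interpolation on $X$.

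\emph{Nonlinear remainder.} The space $H^2$ is an algebra, it multiplies $X$ into itself, and $U$ is bounded on it. The second derivatives of $|\Psi|^3\Psi$ with respect to ${\rm Re}\,\Psi$ and ${\rm Im}\,\Psi$ have Lipschitz gradients, so they map bounded sets of $H^2$ to bounded sets of $H^2$. The eGPE is consequently locally well posed in $X$, and $u=e^{i\mu t/\hbar}\Psi-\psi$ satisfies
\begin{equation}
u(t)=G(t)u(0)+\int_0^tG(t-t')R(u(t'))\,dt',\qquad\|R(u)\|_X\le C\|u\|_X^2\quad\text{for }\|u\|_X\le1 .
\end{equation}
Here $u(0)=i\alpha\sigma\psi+O(\alpha^2)$. Put $s=|\alpha|e^{\lambda t}$. If $\|u\|_X\le C_0s$ up to time $t$, the integral is at most $CC_0^2s^2$. Choose $C_0$ to be twice the constant in the linear bound. By continuity there is $s_0>0$, independent of $\alpha$, such that
\begin{equation}
\|u(t)\|_X\le C_0s,\qquad\|u(t)-G(t)u(0)\|_X\le Cs^2\qquad\text{for }s\le s_0 .
\end{equation}

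\emph{Departure.} Define the mode amplitude $b(u)=\ip{h_*}{f}+\ip{f_*}{h}$. Under Eq.~\eqref{bdg} it obeys $\dot b=\lambda b$. For the nonlinear solution this gives
\begin{equation}
b(u(t))=\alpha b_0e^{\lambda t}+O(s^2).
\label{amp}
\end{equation}
Also $b(i\psi)=b(\psi_x)=0$, because $f_*$ is in the range of $\Lm$ and $h_*$ is in the range of $\Lp$. The symmetry copy of $\psi$ nearest to $\psi+u$ lies within $2\|u\|_X$ of $\psi$, so it contributes only $O(s^2)$ to $b$. After reducing $s_0$, the distance $D$ from the set of copies therefore satisfies
\begin{equation}
cs\le D\le C_0s\qquad\text{for }s\le s_0 .
\end{equation}
A fixed distance $D_0<cs_0$ is first reached when $D_0/C_0\le|\alpha|e^{\lambda T}\le D_0/c$. This is Eq.~\eqref{delay}. For small $D_0$, Eq.~\eqref{amp} fixes the sign of $b$ at that time.

In the 1D model, $\psi\Lm h_*=-(\hbar^2/2m)j_*'$ and $\oint j_*\,dx=0$. Hence
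\begin{equation}
\hbar\lambda b_0=\ip{\sigma\psi}{\Lm h_*}=\frac{\hbar^2}{2m}\oint\sigma'j_*\,dx=\frac{\hbar^2}{2m}\oint\beta j_*\,dx .
\end{equation}
As $\beta$ narrows, the last integral tends to $j_*(0)$, which is nonzero by Theorem~2. \hfill$\square$

\section{Josephson-array approximation}

To leading order in the overlap, droplet $l$ has a phase $\theta_l$ and an atom number change $\delta N_l$, both measured from the stationary state. The droplet positions follow these slow variables adiabatically. The quadratic energy is
\begin{equation}
E=\tfrac12\,\delta N\cdot\mathsf C^{-1}\delta N+\tfrac12\sum_ls_lJ_l(\theta_{l+1}-\theta_l)^2 .
\end{equation}
Here $J_l>0$ are the Josephson couplings, and $\mathsf C_{ll'}=\partial N_l/\partial\mu_{l'}$ is evaluated with relaxed positions. The sign $s_l$ is $-1$ on the link $l=0$ that holds the node and $+1$ elsewhere.

Let $\mathsf D$ be the difference operator and $y=J^{1/2}\mathsf D\theta$. Hamilton's equations become
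\begin{equation}
\ddot y=-\Omega^2(y-2y_0e_0),\qquad\hbar^2\Omega^2=J^{1/2}\mathsf D\,\mathsf C^{-1}\mathsf D^TJ^{1/2},
\end{equation}
where $e_0$ is the unit vector on link $0$. The eigenvalues of $\Omega^2$ are the $\omega_\nu^2$, and $p_\nu$ is the squared component of the normalized eigenvector $\nu$ along $e_0$. A growing solution satisfies $y=2y_0\Omega^2(\Omega^2+\lambda^2)^{-1}e_0$. Its zeroth component gives Eq.~\eqref{secular}.

The left side of Eq.~\eqref{secular} decreases monotonically to $-1$ as $\lambda$ grows. A uniform ring of $M$ droplets has one zero mode of weight $1/M$, so the left side starts at $1-2/M$. A positive root therefore exists exactly when $M>2$.

For diagonal $\mathsf C$ and $M\to\infty$, the band is $\omega_k=\omega_{\max}|\sin(kd/2)|$ with $\omega_{\max}=2c_2/d$. The zone average of $\lambda^2/(\lambda^2+\omega_k^2)$ is $\lambda/\sqrt{\lambda^2+\omega_{\max}^2}$. Equation \eqref{secular} sets this equal to $1/2$, which gives Eq.~\eqref{closed}.

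On a uniform ring, the link currents are $\mathcal I_l=s_lJ(\theta_{l+1}-\theta_l)/\hbar$. The phase differences sum to zero, so $\sum_l\mathcal I_l=2\mathcal I_0$. The total momentum is the momentum of the moving droplets plus $md\sum_l\mathcal I_l$. It is conserved and must vanish in a growing mode. The droplets therefore carry momentum $-2md\,\mathcal I_0$.

\end{document}
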